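# An Optimal Celestial Matrix Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Hermitian matrix model that reproduces every multi-boundary partition function of Cangemi-Jackiw (CJ) gravity up to an error $\exp(-c\,e^{2S_0/3})$, and prove that no ensemble with a positive density of states can improve on the exponent $2/3$. The model adds a bounded single-trace counterterm to the quartic celestial matrix model, which we show misses the disk amplitude by a term of order $e^{-S_0/3}$. We also construct Bondi Hamiltonians with discrete spectrum that match CJ gravity to all orders. Their error is $\exp(-c\,e^{S_0/2})$, and the exponent $1/2$ is optimal among discrete spectra.

---

**Introduction:** How closely can an ensemble of quantum systems imitate gravity in flat space? The question can be made precise in two-dimensional CJ gravity [1,2], whose topological expansion stops at the disk and the cylinder [3]. Its partition functions are therefore known exactly, and they are the cumulants of a Gaussian random density of states. Godet and Marteau observed that such a density is sometimes negative, so any physical dual must correct these amplitudes [3].

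Following the treatment of Jackiw-Teitelboim gravity in [4], Kar, Lamprou, Marteau and Rosso proposed a double scaled quartic matrix integral as the dual [5,6]. Rosso extended the proposal to supergravity [7]. In these works the match is established with loop equations, which determine a formal series in $e^{-S_0}$ but do not bound the remainder. The resulting Bondi spectrum is continuous, a feature tentatively attributed to the infinite volume of flat space.

Two questions are left open. How small can the remainder be, and which matrix model attains that size? And does CJ gravity require a continuous spectrum? In this letter we answer both.

**Completions and Their Errors:** We set the inverse length $\gamma$ of [5] to one and write $A=\pi^3e^{S_0}/2$. The connected gravitational amplitudes, which we take as given, are

$$Z_1=\frac{A}{\beta^2},\qquad Z_2=\frac1{\beta_1+\beta_2},\qquad Z_{n\ge3}=0. \tag{1}$$

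By a *completion* we mean any random positive measure $\varrho(dE)$ on the real line, depending on $A$. With $\mathcal Z(\beta)=\int e^{-\beta E}\varrho(dE)$, its errors are

$$\Delta_n=\langle\mathcal Z(\beta_1)\cdots\mathcal Z(\beta_n)\rangle_c-Z_n .$$

To compare completions, fix $\beta_0>0$ and let $\varepsilon$ be the supremum of $|\Delta_n|$ over $n\le3$ and $\beta_i\in[\beta_0,4\beta_0]$.

The matrix models we study are ensembles of $N\times N$ Hermitian matrices with measure

$$dM\,\exp\Big[-N\,{\rm Tr}\big(\tfrac14M^4-M^2\big)-{\rm Tr}\,W(X)\Big],\qquad X=(N/4)^{1/3}M. \tag{2}$$

To take the double scaling limit we set $W$ to zero outside $[-\Lambda,\Lambda]$, send $N\to\infty$, and then send $\Lambda\to\infty$. Observables are evaluated on the limiting eigenvalue process of $X$. We keep the boundary operator of [5],

$$\mathcal Z(\beta)=\int dp\,{\rm Tr}\,e^{-\beta(\lambda^2X^2+p^2)}=\sqrt{\frac\pi\beta}\,{\rm Tr}\,e^{-tX^2},\qquad \lambda=\Big(\frac2A\Big)^{1/3},\quad t=\lambda^2\beta. \tag{3}$$

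The case $W=0$ is the model of [5,6], with the potential normalized as in [6].

We shall establish four statements.

a. For $W=0$ and fixed $\beta$, there is a constant $u(0)>0$ such that, as $A\to\infty$,
$$\Delta_1=u(0)\,(2/A)^{1/3}\,\big(1+o(1)\big). \tag{4}$$

b. There is a bounded real analytic $W$, independent of $N$ and $A$, and there are constants $c,C_n>0$, such that for all $n\geq1$ and all $A,\beta_i>0$,
$$|\Delta_n|\le\frac{C_n}{\sqrt{\beta_1\cdots\beta_n}}\exp\Big(-\frac{c\,A^{2/3}}{\beta_1+\dots+\beta_n}\Big). \tag{5}$$

c. For large $A$, every completion obeys
$$\varepsilon\ge\exp\big(-143\,A^{2/3}/\beta_0\big). \tag{6}$$

d. There is a random Hamiltonian with discrete spectrum for which $\mathcal Z={\rm Tr}\,e^{-\beta H}$ has $|\Delta_n|\le C_n'e^{-c'\sqrt A}$ for every $n$ and large $A$, uniformly on any compact range of positive $\beta_i$. For large $A$, every ensemble of discrete spectra obeys
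$$\varepsilon\ge\exp\big(-500\sqrt A/\beta_0\big). \tag{7}$$

**The Quartic Model:** We first collect what is needed from Bleher and Its [8] and Claeys and Kuijlaars [9]. Let $q(s)$ be the Hastings-McLeod solution of $q''=sq+2q^3$, with $q\sim{\rm Ai}(s)$ as $s\to+\infty$. For real $s$, set $\theta_s=\frac43z^3+sz$ and $w=4z^2+s+2q^2$, and consider

$$\partial_z\psi=\begin{pmatrix}-iw&4zq+2iq'\\4zq-2iq'&iw\end{pmatrix}\psi. \tag{8}$$

Write $f^*(z)=\overline{f(\bar z)}$. The Stokes multipliers of (8) are $(1,0,-1)$. This means that there are entire solutions $\psi^+$, $\psi^-=\sigma_1(\psi^+)^*$ and $\Phi=\psi^++\psi^-$ which, in the closed upper half plane, satisfy

$$\Phi=Y\begin{pmatrix}e^{-i\theta_s}\\ \chi\,e^{i\theta_s}\end{pmatrix},\qquad \psi^+=Y\begin{pmatrix}0\\e^{i\theta_s}\end{pmatrix},\qquad Y=1+\frac{Y_1}{z}+O(z^{-2}). \tag{9}$$

Here $\det Y=1$ and the expansion may be differentiated. The function $\chi$ equals one within an angle $\pi/6$ of the real axis and zero elsewhere, so $\chi e^{2i\theta_s}$ is bounded. Note that $\Phi_2=\Phi_1^*$ and $\det(\Phi,\psi^+)=1$. The kernel

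$$K_s(x,y)=\frac{\det\big(\Phi(y),\Phi(x)\big)}{2\pi i\,(x-y)} \tag{10}$$

is positive semidefinite on the real line. For $W=0$, the correlation kernel of $X$ converges to $K_0$ uniformly on compact sets.

Inserting (9) in (8) gives

$$\frac{Y_{21}}{Y_{11}}=\frac{iq}{2z}+\frac{q'}{4z^2}-\frac{i(sq+q^3)}{8z^3}+O(z^{-4}),\qquad \partial_z\log Y_{11}=\frac{iu}{2z^2}+O(z^{-3}),$$

where $u=q'^2-sq^2-q^4$. Since $u'=-q^2$, we have $u(s)=\int_s^\infty q^2>0$.

Now set $s=0$ and define the entire function $h=\det(\psi^+,\Phi')-i\theta_0'$. The conjugation symmetry between $\psi^\pm$ gives

$$K_0(x,x)=\frac{4x^2}{\pi}+\frac{{\rm Im}\,h(x)}{\pi}.$$

By (9), $h=-(Y^{-1}Y')_{11}-\chi e^{2i\theta_0}(Y^{-1}Y')_{12}$. Hence $z^2h$ is bounded in the upper half plane and tends to $-iu(0)/2$ along every non-real ray there. Shifting the contour and using dominated convergence as $t\to0$, we find

$$\int_{\mathbb R}h\,e^{-tx^2}dx=\frac1{\sqrt t}\int_{\mathbb R+i}h\Big(\frac{z}{\sqrt t}\Big)e^{-z^2}dz=i\,u(0)\sqrt{\pi t}\,\big(1+o(1)\big),$$

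where we used $\int_{\mathbb R+i}z^{-2}e^{-z^2}dz=-2\sqrt\pi$. In (3), the density $4x^2/\pi$ gives exactly $A/\beta^2$, and the remainder gives (4).

The quartic model thus differs from CJ gravity at order $e^{-S_0/3}$, which is larger than a genus one term would be. The loop equations do not detect this term because they are solved in integer powers of $e^{-S_0}$.

**The Counterterm:** The discrepancy comes from the $1/z$ expansion of $Y$. We now cancel the effect of all its orders at once.

First, $\Phi_1$ has no zeros in the closed upper half plane. Positivity of $K_s$ on the real line makes its matrix of Taylor coefficients at the origin positive semidefinite. Therefore

$$0\le K_s(z,\bar z)=\frac{|\Phi_1(z)|^2-|\Phi_2(z)|^2}{4\pi\,{\rm Im}\,z},$$

and $|\Phi_2|\le|\Phi_1|$ for ${\rm Im}\,z\ge0$. A zero of $\Phi_1$ would then be a zero of $\Phi$, which is impossible for a nontrivial solution of (8).

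It follows from (9) that $m_s=e^{i\theta_s}\Phi_1(z;s)$ is bounded, bounded away from zero, and equal to $1+O(1/z)$ in this half plane. In particular $1/m_{-1}-1$ lies in the Hardy space $H^2$ of the upper half plane. By the Paley-Wiener theorem,

$$\frac1{m_{-1}(z)}=1+\int_0^\infty g(k)e^{ikz}dk,\qquad g\in L^2.$$

Let $k_0$ be the largest number in $(0,1]$ with $\int_0^{k_0}|g|\le\frac12$. Our model is defined by

$$B(z)=1+\int_0^{k_0}g(k)e^{ikz}dk,\qquad D(z)=e^{-iz}B(z)\,\Phi_1(z;-1),\qquad W(x)=\log|D(x)|^2. \tag{11}$$

The weight $e^{-W}=|D|^{-2}$ is of Bernstein-Szegő type [10]. Truncating a Fourier spectrum while keeping the function free of zeros is a device also used in Logan's click modulation [11].

The function $D$ is entire, and $\frac12\le|B|\le\frac32$ for ${\rm Im}\,z\ge0$. Set $m=e^{i\theta_0}D=B\,m_{-1}$. In the closed upper half plane $m$ has no zeros and, by the Riemann-Lebesgue lemma, tends to one at infinity. It therefore has a bounded logarithm that vanishes at infinity. Thus $W=2\,{\rm Re}\log m$ is bounded and real analytic, and $W(\pm\infty)=0$.

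Two further properties will control the errors. Since $1-m=m_{-1}\int_{k_0}^\infty g\,e^{ikz}dk$, the Cauchy-Schwarz inequality and the boundedness of $\log m$ give

$$|\log m(z)|\le Ce^{-k_0\,{\rm Im}\,z}. \tag{12}$$

Next, $e^{iz}B^*$ is bounded in the upper half plane because $k_0\le1$. Hence

$$\Theta\equiv\frac{D^*}{D}=e^{iz}\cdot\frac{e^{iz}B^*\,\Phi_2}{B\,\Phi_1} \tag{13}$$

is $e^{iz}$ times a bounded analytic function, and $|\Theta|=1$ on the real line.

**Exact Kernel:** The model (2) with counterterm (11) can be solved exactly. We use a theorem of de Branges [12]. If $F$ is entire, has no real zeros, and obeys $|F^*|<|F|$ for ${\rm Im}\,z>0$, then the entire functions $f$ with $f/F,\,f^*/F\in H^2$ form a Hilbert space. Its squared norm is $\int|f/F|^2dx$ and its reproducing kernel is

$$\frac{F(y)F^*(x)-F^*(y)F(x)}{2\pi i\,(x-y)}. \tag{14}$$

Both $F=\Phi_1(\cdot\,;0)$ and $F=D$ qualify, by the maximum principle. In both cases $e^{i\theta_0}F$ is bounded and bounded away from zero in the upper half plane. The two spaces therefore consist of the same functions,

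$$\mathcal L=\{f\ \text{entire}:\ e^{i\theta_0}f,\ e^{i\theta_0}f^*\in H^2\},$$

and $\mathcal L$ is closed in $L^2(\mathbb R)$.

We claim that $K_0$ is the kernel of the orthogonal projection $\Pi_0$ of $L^2(\mathbb R)$ onto $\mathcal L$. By (14), $K_0(z,\cdot)\in\mathcal L$. For $f\in\mathcal L$, (9) places $f\psi^+$ in the Hardy space of the upper half plane and $f\psi^-$ in that of the lower one. Splitting $\Phi(y)=\psi^+(y)+\psi^-(y)$ in (10), Cauchy's formula gives, for ${\rm Im}\,z>0$,

$$\int K_0(z,y)f(y)\,dy=-\det\big(\psi^+(z),\Phi(z)\big)f(z)=f(z).$$

This extends to real $z$ by continuity and proves the claim.

Including $W$ is now a standard reweighting of a determinantal process [13]. Let $\omega=e^{-W}$ on $[-\Lambda,\Lambda]$ and $\omega=1$ elsewhere. For bounded $\eta$ of compact support, locally uniform convergence of the kernel gives

$$\lim_{N\to\infty}\Big\langle\prod_i\big(1+\eta(x_i)\big)\Big\rangle=\frac{\det_{\mathcal L}\Pi_0(1+\eta)\omega\Pi_0}{\det_{\mathcal L}\Pi_0\omega\Pi_0}=\det\big(1+\eta\,\Pi_\omega\big).$$

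Here $\Pi_\omega=\sqrt\omega\,\Pi_0(\Pi_0\omega\Pi_0)^{-1}\Pi_0\sqrt\omega$ is the orthogonal projection onto $\sqrt\omega\,\mathcal L$. As $\Lambda\to\infty$, $\omega\to|D|^{-2}$ uniformly. The inverse $(\Pi_0\omega\Pi_0)^{-1}$ then converges in norm, while the trace class operator $\Pi_0\eta\omega\Pi_0$ is eventually constant. The determinant therefore converges.

The limiting process is thus determinantal, and its kernel projects onto $\mathcal L/|D|$. By (14) with $F=D$, this kernel is

$$K(x,y)=\frac{\sin\big(\varphi(x)-\varphi(y)\big)}{\pi(x-y)},\qquad \varphi(x)=\frac43x^3-{\rm Im}\log m(x). \tag{15}$$

On the real line $\Theta=e^{2i\varphi}$. General point processes built on de Branges spaces were studied in [14].

**Matching the Partition Functions:** The eigenvalue density is $\varphi'/\pi$. The cubic term in $\varphi$ gives $A/\beta^2$, and an integration by parts leaves

$$\Delta_1=-\frac{2t}{\sqrt{\pi\beta}}\ {\rm Im}\int x\,\log m(x)\,e^{-tx^2}dx.$$

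Moving the contour to ${\rm Im}\,z=k_0/(2t)$ and using (12), we obtain

$$|\Delta_1|\le C'\beta^{-1/2}\big(1+t^{-1/2}\big)\,e^{-k_0^2/(4t)}. \tag{16}$$

For $n\ge2$ we use the fact that the unoccupied states of (15) form two Fermi seas separated by a gap in frequency. The same mechanism underlies Soshnikov's cumulant analysis for the circular ensembles [15] and Böttcher's version of the Borodin-Okounkov formula for model spaces [16]. We derive the required estimate directly.

Let $P_\pm$ project onto positive and negative frequencies. Conjugating (15) by $e^{i\varphi}$ leaves the point process unchanged and turns the kernel into

$$\Pi=P_+-Q,\qquad Q=\Theta P_+\bar\Theta.$$

Thus $1-\Pi=P_-+Q$. By (13), the range of $Q$ contains only frequencies $k\ge1$.

Put $f_i=e^{-t_ix^2}$ with $t_i=\lambda^2\beta_i$, and $f=\sum_ia_if_i$. The cumulants of the ${\rm Tr}f_i(X)$ are generated by $\log\det(\Pi e^f\Pi)$, taken on the range of $\Pi$. Define the idempotent $\Gamma=1-e^f\Pi(\Pi e^f\Pi)^{-1}\Pi$ and write $\partial_i=\partial/\partial a_i$. Direct differentiation gives

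$$\partial_1\partial_2\log\det(\Pi e^f\Pi)=-\tfrac12{\rm Tr}\,[f_1,\Gamma][f_2,\Gamma],\qquad \partial_i\Gamma=-\Gamma f_i(1-\Gamma). \tag{17}$$

The traces exist because $\int f_i\,\varphi'<\infty$.

Apply $\partial_3\cdots\partial_n$ to $-\frac12[f_1,\Gamma][f_2,\Gamma]$, using the second equation in (17). The result is a fixed noncommutative polynomial $\mathcal P_n(\Gamma)$. Each of its monomials contains every $f_i$ exactly once and contains $\Gamma$. At $a=0$, the $n$th cumulant is

$${\rm Tr}\,\mathcal P_n(P_-+Q)={\rm Tr}\,\mathcal P_n(P_-)+{\rm Tr}\,\mathcal P_n(Q)+\text{mixed terms}. \tag{18}$$

The first two terms give the gravitational answer. Since $\Theta$ commutes with the $f_i$, we may replace $Q$ by $P_+$ in the second. Let $f_\pm$ be the positive and negative frequency parts of $f$, which are bounded functions. The identity $[f_\pm,P_\pm]=-P_\pm fP_\mp$ shows that

$$\Gamma_\pm=e^{f_\pm}P_\pm e^{-f_\pm}$$

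solves the second equation in (17) with initial value $P_\pm$. Since $e^{f_\pm}$ also commutes with the $f_i$, the trace ${\rm Tr}\,[f_1,\Gamma_\pm][f_2,\Gamma_\pm]$ does not depend on $a$.

The first two terms of (18) therefore vanish for $n\ge3$. For $n=2$ they add up to

$$\frac1{4\pi^2}\int_{\mathbb R}|k|\,\hat f_1(k)\hat f_2(k)\,dk=\frac{\sqrt{t_1t_2}}{\pi(t_1+t_2)},\qquad \hat f_i(k)=\sqrt{\frac{\pi}{t_i}}\,e^{-k^2/(4t_i)}. \tag{19}$$

With the prefactors in (3), this is exactly $1/(\beta_1+\beta_2)$.

Each mixed monomial contains both $P_-$ and $Q$. Read cyclically, it contains a block $P_-FQ$ and a block $Q\tilde FP_-$, where $F$ and $\tilde F$ are products over disjoint sets of the $f_i$. These blocks are trace class, because Hankel operators with Schwartz symbols are, so the trace may be cycled. If either set is empty the term vanishes, since $P_-Q=0$.

Otherwise $F=e^{-Tx^2}$ and $\tilde F=e^{-\tilde Tx^2}$, with $T+\tilde T\le\sum_it_i$. The frequency gap bounds the Hilbert-Schmidt norm:

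$$\|P_-FQ\|_2^2\le\frac1{4\pi^2}\int_1^\infty(k-1)\,|\hat F(k)|^2dk\le\frac{e^{-1/(2T)}}{4\pi}.$$

All other factors have operator norm at most one. The trace of the monomial is therefore at most

$$\frac1{4\pi}\exp\Big(-\frac1{4T}-\frac1{4\tilde T}\Big)\le\frac1{4\pi}\exp\Big(-\frac1{t_1+\dots+t_n}\Big) \tag{20}$$

in absolute value. The number of monomials and their coefficients depend only on $n$. Equations (16) and (20) prove (5), with $c=k_0^2/8$.

**The Positivity Bound:** Moment inequalities have been used to test whether a gravitational path integral admits an ensemble interpretation [17,18]. Here we use one to bound the accuracy of every such interpretation. The idea is to combine partition functions at moderate temperatures into a positive probe of very low energies.

For an integer $d\ge6$, let $U$ be the normalized Chebyshev polynomial defined by $U(\cos\vartheta)=\sin(d\vartheta)/(d\sin\vartheta)$. Set

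$$J(E)=e^{-y}\,U\big(e^{-y/(6d)}\big)^6,\qquad y=\beta_0E,\qquad \tau=d\beta_0.$$

This function is nonnegative on the whole real line. It is a linear combination of exponentials $e^{-\beta E}$ with $\beta\in[\beta_0,2\beta_0]$. By the Chebyshev recursion, the absolute values of its coefficients sum to at most $(1+\sqrt2)^{6d}$.

For $E\ge0$ we have

$$J\le\min\Big\{1,\Big(\frac3{\tau E}\Big)^3\Big\},\qquad J^2\ge1-\tau E. \tag{21}$$

The first bound follows from $|U|\le1$ and

$$U^2\le\frac1{d^2\,(1-e^{-y/(3d)})}\le\frac{1+3d/y}{d^2}\le\frac{3e^{y/3}}{yd}.$$

For the second we may assume $yd\le1$. Since $|U'|\le d^2/3$ on $[-1,1]$, we have $U\ge1-yd/18$. Hence $J^2\ge1-2y-2yd/3\ge1-yd$.

Consider the nonnegative random variable $\xi=\int J\,d\varrho$, with cumulants $\kappa_n$. The amplitudes (1) assign to $(\kappa_1,\kappa_2,\kappa_3)$ the values $(\mu,v,0)$, where by (21)

$$\mu=A\int_0^\infty EJ\,dE\le\frac{27A}{2\tau^2},\qquad \frac1{2\tau}\le v=\int_0^\infty J^2dE\le\frac9{2\tau}. \tag{22}$$

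By multilinearity, the true $\kappa_n$ differs from its assigned value by at most $(1+\sqrt2)^{6nd}\varepsilon$ for $n\le3$.

Because $\xi\ge0$, the Cauchy-Schwarz inequality requires

$$\langle\xi\rangle\langle\xi^3\rangle-\langle\xi^2\rangle^2=\kappa_1\kappa_3+\kappa_1^2\kappa_2-\kappa_2^2\ge0. \tag{23}$$

Choose $d=\lceil9A^{2/3}/\beta_0\rceil$. Then $\mu^2\le v/2$, so the gravitational value of (23) is $v(\mu^2-v)\le-1/(8\tau^2)$.

For large $A$ we have $\mu,v\le1$. Shifting each cumulant by at most $\delta\le1$ then changes (23) by at most $12\delta$. Restoring positivity therefore requires

$$(1+\sqrt2)^{18d}\,\varepsilon\ge\frac1{96\,\tau^2}.$$

Since $162\log(1+\sqrt2)<143$, this proves (6). The argument assumes no matrix structure and allows negative energies.

**Discrete Bondi Spectrum:** If $\varrho=\sum_i\delta_{E_i}$, there is a further constraint:

$$\xi^2=\Big(\sum_iJ(E_i)\Big)^2\ge\sum_iJ(E_i)^2. \tag{24}$$

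The right side is a combination of $\mathcal Z(\beta)$ with $\beta\in[2\beta_0,4\beta_0]$. By (21), gravity assigns it the mean $A\int_0^\infty EJ^2dE\ge A/(6\tau^2)$. The left side is assigned the mean $\mu^2+v$.

Choose $d=\lceil47\sqrt A/\beta_0\rceil$. By (22), $\mu^2\le A/(12\tau^2)$, while $v\to0$ and $A/\tau^2\to47^{-2}$. The gravitational values thus violate the average of (24) by an amount bounded away from zero. Consequently $(1+\sqrt2)^{12d}\varepsilon$ is bounded away from zero. Since $564\log(1+\sqrt2)<500$, this proves (7).

To attain this scaling we replace the free particle in (3) by particles on circles of random radius. The accuracy will come from Poisson summation, as it does for the spectral action on $S^3\times S^1$ [19].

Let $b=(2A/\pi)^{1/4}$. Let $\zeta_j$, $j\in\mathbb Z+\frac12$, be centered Gaussian variables with covariance

$$\langle\zeta_j\zeta_{j'}\rangle=\frac1{4\pi^2}\int_{-\pi}^{\pi}|k|\,e^{ik(j-j')}dk.$$

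Take $H$ to be the direct sum over $j$ of the Laplacian on a circle of radius $R_j$, shifted by $j^2/b^2$. Its levels are

$$E_{jl}=\frac{j^2}{b^2}+\frac{l^2}{R_j^2},\qquad l\in\mathbb Z,\qquad R_j=\max\Big\{bj^2+\zeta_j,\ \tfrac12bj^2\Big\}. \tag{25}$$

Every realization has finitely many levels below any energy. Poisson summation in $l$ gives

$${\rm Tr}\,e^{-\beta H}=\sqrt{\frac\pi\beta}\sum_jR_j\,e^{-\beta j^2/b^2}\sum_{r\in\mathbb Z}e^{-\pi^2r^2R_j^2/\beta}.$$

We compare this with the Gaussian variable

$$G(\beta)=\sqrt{\frac\pi\beta}\sum_j(bj^2+\zeta_j)\,e^{-\beta j^2/b^2}.$$

Keep $\beta$ in a compact subset of $(0,\infty)$. We have $R_j\ge b/8$, so the terms with $r\ne0$ are exponentially small in $b^2$. Also

$$0\le R_j-bj^2-\zeta_j\le\max\{|\zeta_j|-b/8,\ 0\},\qquad \langle\zeta_j^2\rangle=\tfrac14.$$

The sum over $j$ costs only a power of $b$. Hence ${\rm Tr}\,e^{-\beta H}-G(\beta)$ has root mean square $O(e^{-c_1b^2})$ for some $c_1>0$. All moments of both variables grow at most polynomially in $b$. By Hölder's inequality, their joint cumulants of any fixed order differ by $O(e^{-c_1b^2/2})$.

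It remains to find the cumulants of $G$, which vanish for $n\ge3$. Poisson summation in $j$ gives

$$\langle G(\beta)\rangle=\frac{\pi b^4}{2\beta^2}+O(e^{-c_2b^2})=\frac A{\beta^2}+O(e^{-c_2b^2}).$$

With $t_i=\beta_i/b^2$ it also gives $\sum_je^{-t_ij^2+ikj}=\hat f_i(k)+O(e^{-c_2b^2})$, uniformly for $|k|\le\pi$. Up to exponentially small terms, the covariance is then $\pi/\sqrt{\beta_1\beta_2}$ times the integral (19) restricted to $|k|\le\pi$. The omitted tail is also exponentially small in $b^2$, so the covariance equals $1/(\beta_1+\beta_2)$ to that accuracy. Since $b^2=\sqrt{2A/\pi}$, statement d follows.

**Supergravity and Open Questions:** The same estimates apply to the $\mathcal N=1$ theory of [7], where $Z_1=A/\beta$ with $A\propto e^{S_0}$ and the dual has the sine kernel. There $\Delta_1=0$, and after a rescaling (20) bounds the other errors by $\exp(-c\,e^{2S_0})$. In the positivity argument $\mu\le9A/(2\tau)$, so (23) is violated once $\tau\ge81A^2$. The Gaussian model of [7] therefore already has the optimal exponent and needs no counterterm.

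For bosonic CJ gravity, the largest attainable value of $\log(1/\varepsilon)$ is of order $e^{2S_0/3}$ among all completions and of order $e^{S_0/2}$ among discrete ones. Corrections as small as $\exp(-e^{S_0})$ are impossible. The topological expansion does not require a continuous Bondi spectrum at any order, although discrete spectra cannot reach the accuracy of (5).

We have not determined the best constants in these exponents, and we do not claim that optimal completions are unique. The ensemble (25) is not presented as a one-matrix integral, and we do not know whether it can be written as one. It also remains open whether a bulk effect with action of order $e^{2S_0/3}$ or $e^{S_0/2}$ selects between the two kinds of completion.

---

[1] D. Cangemi and R. Jackiw, Phys. Rev. Lett. **69**, 233 (1992).

[2] H. Afshar, H. A. González, D. Grumiller and D. Vassilevich, Phys. Rev. D **101**, 086024 (2020).

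[3] V. Godet and C. Marteau, "From black holes to baby universes in CGHS gravity," arXiv:2103.13422.

[4] P. Saad, S. H. Shenker and D. Stanford, "JT gravity as a matrix integral," arXiv:1903.11115.

[5] A. Kar, L. Lamprou, C. Marteau and F. Rosso, "A Celestial Matrix Model," arXiv:2205.02240.

[6] A. Kar, L. Lamprou, C. Marteau and F. Rosso, "A Matrix Model for Flat Space Quantum Gravity," arXiv:2208.05974.

[7] F. Rosso, "A Solvable Model of Flat Space Holography," arXiv:2209.14372.

[8] P. Bleher and A. Its, Commun. Pure Appl. Math. **56**, 433 (2003).

[9] T. Claeys and A. B. J. Kuijlaars, Commun. Pure Appl. Math. **59**, 1573 (2006), arXiv:math-ph/0501074; see Theorem 2.1 and Sections 1 and 4.

[10] G. Szegő, *Orthogonal Polynomials* (American Mathematical Society, 1939).

[11] B. F. Logan, "Click modulation," AT&T Bell Lab. Tech. J. **63**, 401 (1984).

[12] L. de Branges, *Hilbert Spaces of Entire Functions* (Prentice-Hall, 1968), Chapter 2.

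[13] A. I. Bufetov, Russian Math. Surveys **67**, 181 (2012); T. Claeys and G. L. F. Silva, "Deformations of biorthogonal ensembles and universality," arXiv:2411.15830.

[14] A. I. Bufetov and T. Shirai, Proc. Japan Acad. Ser. A **93**, 1 (2017).

[15] A. Soshnikov, Ann. Probab. **28**, 1353 (2000).

[16] A. Böttcher, "Borodin-Okounkov and Szegő for Toeplitz operators on model spaces," arXiv:1307.0329.

[17] O. Janssen and M. Mirbabayi, with an appendix with P. Zograf, "Gravity as an ensemble and the moment problem," arXiv:2103.12078.

[18] G. Di Ubaldo, L. V. Iliesiu, H. W. Lin and C. Yan, "Positivity of the gravitational path integral implies the axionic weak gravity conjecture," arXiv:2605.05305.

[19] A. H. Chamseddine and A. Connes, Commun. Math. Phys. **293**, 867 (2010).
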